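\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Operator identities and rigidity of non-commutative Koszul brackets}
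\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the operators that satisfy a nontrivial identity, linear in the operator, on an associative algebra without finite dimensional representations: up to central maps and traces they have order one. On a prime graded algebra with non-commutative even part, the vanishing of a single Koszul bracket forces an operator to have order one.
\end{abstract}
\maketitle

\section*{Introduction}

Let $f$ be a linear endomorphism of a graded commutative unitary algebra, and write $L_a$ for left multiplication by $a$. The Koszul brackets \cite{koszul}
\[ \Psi^n_f(a_1,\ldots,a_n)=[\cdots[[f,L_{a_1}],L_{a_2}],\ldots,L_{a_n}](1) \]
serve two purposes. They turn square zero operators of degree 1 into curved $L_\infty$ structures, and they measure order: $\Psi^{n+1}_f=0$ exactly when $f$ is a differential operator of order at most $n$. The theory of Batalin-Vilkovisky algebras uses both facts at once.

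The first property does not need commutativity. Brackets on arbitrary associative algebras were constructed in \cite{Bering,Bandiera,MR}, and Manetti \cite{Manetti} proved that they agree and are canonical. The second property is more delicate: as observed in \cite[Rem.~3.7]{Manetti}, the square of a derivation may have a nonzero third bracket. One is left with two questions. Which operators have finite order with respect to the non-commutative Koszul brackets? Would some other formula give a better notion of order?

The available candidates, including Grothendieck's iterated commutators and the brackets of Akman \cite{Akman} and B\"orjeson \cite{Borjeson,Markl}, all lead to conditions of the form
\begin{equation}\label{equ.intro}
\sum c_{u,v,w}\; u\,f(v)\,w=0,
\end{equation}
where $u,v,w$ are words in some variables ranging over the algebra and the $c_{u,v,w}$ are scalars. The aim of this paper is to solve all the equations \eqref{equ.intro} simultaneously. This is the case of multiplicity one of Rota's problem \cite{Rota}, which asks for all the identities that a linear operator on an algebra can satisfy.

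Assume that $A$ has no finite dimensional representation over any field. Examples are the simple algebras of infinite dimension over their centre, the endomorphism algebra of an infinite dimensional vector space, and every algebra containing a Weyl algebra as a unitary subalgebra. We prove in Theorem~\ref{thm.rigidity} that a linear map from $A$ to a bimodule satisfies some nontrivial identity \eqref{equ.intro} if and only if it can be written as
\[ f=\delta+L_b+\zeta+\tau, \]
where $\delta$ is a derivation, $\zeta$ takes central values and $\tau$ vanishes on commutators. For an identity of degree $n$ it is enough to exclude representations of dimension at most $12n+10$, so large matrix algebras over arbitrary algebras are covered too. Theorem~\ref{thm.general} is a version for every algebra, and Theorem~\ref{thm.list} reads off the exact space of solutions from the coefficients $c_{u,v,w}$. In particular the second question has a negative answer: no formula \eqref{equ.intro} defines operators of higher order on these algebras.

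For the Koszul brackets no assumption on representations is needed. We prove in Theorem~\ref{thm.koszul} that on a prime graded algebra with non-commutative even part, $\Psi^n_f=0$ for one $n\ge 2$ implies $f=\delta+L_b$. Thus a Batalin-Vilkovisky operator of finite order on such an algebra is just a differential.

Particular equations \eqref{equ.intro} have a long history. Herstein \cite{Her57} treated Jordan derivations of prime rings, with a graded version by Fo\v{s}ner \cite{Fosner}; this is essentially the case $n=2$ of Theorem~\ref{thm.koszul}. Bridges and Bergen \cite{BB} treated the Leibniz rule for $x^n$, and Bre\v{s}ar \cite{Bre93} Lie derivations. The closest results known to us concern maps obeying the Leibniz rule with respect to a given multilinear polynomial \cite{BF}, \cite[Ch.~6]{BCM}. They are obtained with the theory of functional identities, surveyed in \cite{Bre23}, and so are ours. The new point is that nothing is assumed on the shape of the identity: we extract from it a weak property of $f$, and then sharpen that property by cutting a long word in three different ways. Operator identities of low degree have been classified from another point of view, through the ranks of their matrices of consequences, in \cite{BE,Bremner}.

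Section~\ref{sec.setup} contains the definitions and Section~\ref{sec.FI} the facts about functional identities that we need, with proofs. The rigidity theorem is proved in Section~\ref{sec.rigidity} and the classification in Section~\ref{sec.list}. Section~\ref{sec.koszul} deals with Koszul brackets, and the final section discusses the hypotheses.

\bigskip
\section{General setup}\label{sec.setup}

We work over a field $\K$ of characteristic 0. Algebras are associative and unitary, modules are unitary, and ideals are two-sided. Until Section~\ref{sec.koszul} there is no grading and $[a,b]=ab-ba$.

For an $A$-bimodule $M$ we set $Z(M)=\{m\mid am=ma \text{ for all } a\in A\}$. A map to $M$ is \emph{central} if its values lie in $Z(M)$. A linear map $f\colon A\to M$ is a \emph{trace} if it vanishes on $[A,A]$. It is a \emph{generalized derivation} if $f=\delta+L_b$, with $\delta$ a derivation and $b\in M$; equivalently,
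\begin{equation}\label{equ.gender}
f(xy)-f(x)y-xf(y)+xf(1)y=0 .
\end{equation}

Let $\cF$ be the free algebra on countably many letters. The empty word is denoted by $1$. Given a finite set of letters, a word is \emph{full} if it contains each of them exactly once.

\begin{definition}
An \emph{operator polynomial} of degree $n$ is an element
\[ P=\sum c_{u,v,w}\,u\otimes v\otimes w=\sum_{u,w}u\otimes q_{u,w}\otimes w\in\cF^{\otimes 3}, \]
where the first sum is over the triples of words such that $uvw$ is full in $x_1,\ldots,x_n$. It is \emph{nontrivial} if $c_{u,v,w}\ne0$ for some $v\ne 1$. A linear map $f\colon A\to M$ \emph{satisfies the identity} $P$ if $P_f=\sum c_{u,v,w}\,uf(v)w$ vanishes for all $x_1,\ldots,x_n\in A$.
\end{definition}

By polarization, multilinearity is no restriction. Consider the polynomial
\[ \chi_d(t,y_1,\ldots,y_d)=\sum_{\sigma}\operatorname{sgn}(\sigma)\,t^{\sigma(0)}y_1t^{\sigma(1)}\cdots y_dt^{\sigma(d)}, \]
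where $\sigma$ runs over the permutations of $0,\ldots,d$, and let $J_d\subseteq A$ be the ideal generated by its values. A \emph{representation of dimension} $N\geq 1$ is a unitary morphism from $A$ to the $N\times N$ matrices over some field extension of $\K$.

\begin{lemma}\label{lem.J}
\begin{enumerate}
\item For $0\le e\le d$, the ideal $J_d$ is spanned by elements $\sum_k a_kt^eb_k$, with $t,a_k,b_k\in A$, such that $\sum_k a_kt^ib_k=0$ for $0\le i<e$.
\item If $A$ has no representation of dimension at most $d$, then $J_d=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $a\chi_d(t,y)b$ replace the factor $t^d$ by $t^{d-e}z$. We get a map $z\mapsto\sum a_kzb_k$ which sends $t^e$ to $a\chi_d(t,y)b$ and, by skewsymmetry, kills $t^i$ for $i<e$.

If $J_d\neq A$, some simple quotient of $A$ satisfies $\chi_d=0$. By Kaplansky's theorem \cite{Rowen} it is finite dimensional over its centre, so after scalar extension it becomes an algebra of $N\times N$ matrices satisfying $\chi_d=0$. If $N>d$, a diagonal $t$ with distinct entries and $y_i=e_{i,i+1}$ give a nonzero Vandermonde determinant. Hence $N\le d$.
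\end{proof}

Given an ideal $I$, we say that $M$ is \emph{$I$-torsion free} if each of the conditions $Im=0$, $mI=0$ implies $m=0$. If this holds for two ideals, it holds for their product. Every bimodule is $A$-torsion free.

We denote by $\widetilde M$ the injective hull of $M$ in the category of bimodules. The elements killed by $I$ on a given side form a sub-bimodule, and therefore $\widetilde M$ is $I$-torsion free whenever $M$ is. An injective bimodule is also injective as a left and as a right module, because $A\otimes A^{op}$ is free over $A$. Thus, if $M$ is injective and $I$-torsion free:
\begin{equation}\label{equ.closed}
\text{every morphism of left modules $I\to M$ is $a\mapsto am$, for a unique $m\in M$,}
\end{equation}
and likewise on the right. Finally, derivations into an injective bimodule are inner. So every generalized derivation into $M$ has the form $x\mapsto mx+xm'$ with $m,m'\in\widetilde M$.

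\bigskip
\section{Functional identities}\label{sec.FI}

In this section $M$ is an injective bimodule, torsion free for $J_d$ and for an ideal $I$, and $S$ is a set of at most $d/2$ letters. We consider multilinear maps with values in $M$, whose variables are the letters of $S$ and range over $I$. In the applications $I=A$ unless otherwise stated.

Let $\cZ$ be the space of central multilinear maps. For $U,V\subseteq S$, let $\cD(U,V)$ be the space of maps
\[ \sum_{x\in U}xF_x+\sum_{x\in V}E_xx, \]
where $F_x,E_x$ are multilinear in the letters other than $x$. We call them the left and right \emph{coefficients} of $x$, and we write $\cD=\cD(S,S)$. The set $S$ will be clear from the context; for $S=\emptyset$ we have $\cD=0$ and $\cZ=Z(M)$. Every statement below has a mirror image, obtained by exchanging left and right.

The first lemma is a variant for injective bimodules of Beidar's theorem \cite{Beidar}, cf.~\cite{BCM}.

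\begin{lemma}\label{lem.FI}
\begin{enumerate}
\item $\cD\cap\cZ=0$.
\item If $\sum_x E_xx\in\cZ$, then every $E_x$ is zero.
\item If $\sum_{x\in U}xF_x\in\cD(\emptyset,V)+\cZ$, then for every $x\in U$ we have
\[ F_x=\sum_{y\in V\setminus\{x\}}p_yy+\lambda, \]
with $p_y,\lambda$ multilinear, $\lambda$ central, and $\lambda=0$ if $x\notin V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t\in A$ and put $s=|S|$. For a multilinear map $G$ and a letter $x$ define
\[ \ell_xG=tG-G|_{x\mapsto tx},\qquad \rho_xG=Gt-G|_{x\mapsto xt}. \]
These operators commute with each other, $\ell_x$ kills $xF_x$ and $\rho_x$ kills $E_xx$.

(1) The product of all the $\ell_x$ and $\rho_x$ kills $\cD$. It sends $\lambda\in\cZ$ to $t^{2s}\lambda+\sum_{i<2s}t^i\lambda_i$, with every $\lambda_i$ central. If this vanishes, applying the maps $z\mapsto\sum a_kzb_k$ of Lemma~\ref{lem.J} gives $J_d\lambda=0$. Hence $\lambda=0$.

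(2) By (1) the sum is zero. Applying $\prod_{y\ne x}\rho_y$ we get
\[ E_xxt^{s-1}+\sum_{i<s-1}E_{x,i}\,xt^i=0, \]
with $E_{x,i}$ independent of $x$. Replace $x$ by $xa_k$, multiply on the right by $b_k$ and sum over $k$. Lemma~\ref{lem.J} gives $E_xIJ_d=0$, so $E_x=0$.

(3) By (1) the sum lies in $\cD(\emptyset,V)$. This space is stable under every $\ell_y$, under left multiplications and under the substitutions $x\mapsto bx$. Apply $\prod_{y\in U\setminus\{x\}}\ell_y$, replace $x$ by $b_kx$, multiply on the left by $a_k$ and sum. As above we obtain, for every $c\in J_d$,
\[ c\,xF_x=\sum_{y\in V}E^c_y\,y . \]
By (2) the coefficients $E_y^c$ are unique, hence left $A$-linear in $c$. By \eqref{equ.closed} we have $E^c_y=cE_y$ for unique multilinear maps $E_y$, and torsion freeness gives $xF_x=\sum_{y\in V}E_yy$.

Now compare the effect of $x\mapsto ax$ with left multiplication by $a\in A$. By (2), the coefficient $E_x$ is central if $x\in V$, and for $y\ne x$ the map $E_y$ is left $A$-linear in $x$. So $E_y=xp_y$ by \eqref{equ.closed}. Setting $\lambda=E_x$ if $x\in V$ and $\lambda=0$ otherwise, we have $x(F_x-\lambda-\sum p_yy)=0$ for all $x\in I$, and the claim follows.
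\end{proof}

\begin{lemma}\label{lem.three}
Assume that $U_k\cap U_l=U$ and $V_k\cap V_l=V$ for all $1\le k<l\le 3$. Then
\[ \bigcap_{k=1}^3\cD(U_k,V_k)=\cD(U,V),\qquad \bigcap_{k=1}^3(\cD(U_k,V_k)+\cZ)=\cD(U,V)+\cZ. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.FI}(1) it is enough to prove the first equality. Let $G=\sum_{U_1}xF_x+\sum_{V_1}E_xx$ lie in the intersection, and let $x\in U_1\setminus U$. Since $x\notin U_2$, comparison with the second decomposition gives $F_x=\sum p_yy+\lambda$, where only letters $y\in V_1\cup V_2$ occur, and $\lambda=0$ unless $x\in V_1\cup V_2$. The same holds with $V_1\cup V_3$.

This expression of $F_x$ is unique by Lemma~\ref{lem.FI}(2), and $(V_1\cup V_2)\cap(V_1\cup V_3)=V_1$. Hence $xF_x\in\cD(\emptyset,V_1)$, and so $G\in\cD(U,V_1)$. In the same way $G\in\cD(U,V_2)$. Comparing these two decompositions by the mirror image of Lemma~\ref{lem.FI}(3), we see that the terms $E_xx$ with $x\in V_1\setminus V$ lie in $\cD(U,\emptyset)$.
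\end{proof}

The next lemma extends the independence property of quasi-polynomials \cite[Ch.~4]{BCM}.

\begin{lemma}\label{lem.peeling}
Assume $\sum_{u,w}u\,G_{u,w}\,w=0$, where $uw$ runs over the words without repeated letters and $G_{u,w}$ is multilinear in the remaining letters. Then one of the following holds:
\begin{enumerate}
\item every $G_{u,w}$ is central, and $\sum_{uw=s}G_{u,w}=0$ for every word $s$;
\item some $G_{u,w}$ lies in $\cD+\cZ$ and is not central; in this case $uw$ is not full.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove a claim. \emph{If $\sum_uuG_u\in\cD(\emptyset,S)+\cZ$, and $G_u$ is central for every proper initial segment $u$ of a word $u_0$, then $G_{u_0}\in\cD+\cZ$.} This is clear for $u_0=1$. Otherwise $G_1$ is central and may be dropped. If $x$ is the first letter of $u_0$, Lemma~\ref{lem.FI}(3) gives $\sum_uuG_{xu}\in\cD(\emptyset,S\setminus\{x\})+\cZ$, and we conclude by induction.

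We now argue by induction on $|S|$, the case $S=\emptyset$ being trivial. We have $\sum_uuG_{u,1}\in\cD(\emptyset,S)$. If some $G_{u,1}$ is not central, choose $u$ of minimal length; the claim gives (2). Otherwise $uG_{u,1}=G_{u,1}u$ for every $u$. By Lemma~\ref{lem.FI} we get $G_{1,1}=0$ and, for every letter $x$,
\[ \sum_{u,w}u\,G_{u,wx}\,w+\sum_u u\,G_{ux,1}=0 . \]
This is a relation of the same type on $S\setminus\{x\}$, whose terms differ from the $G_{u,wx}$ by central maps. The inductive hypothesis ends the proof.
\end{proof}

\begin{corollary}\label{cor.torsion}
\begin{enumerate}
\item If $1\le k\le d/2$ and $\sum_{i+j=k}X^im_iX^j=0$ for all $X\in I$, then every $m_i$ is central and $\sum m_i=0$.
\item Let $H$ be the ideal generated by the values on $A$ of a nonzero multilinear polynomial $h$ of degree at most $d/2$. Every $J_d$-torsion free bimodule is $H$-torsion free. If $J_d=A$, then $H=A$.
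\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem.peeling} to the polarization of the relation in (1), and to the relations $hm=0$ and $mh=0$ in the injective hull. Only full words occur, so the first alternative holds. For the last assertion consider the bimodule $A/H$.
\end{proof}

\bigskip
\section{The rigidity theorem}\label{sec.rigidity}

From now on $d=12n+10$.

\begin{theorem}\label{thm.rigidity}
Let $A$ be an algebra with no representation of dimension at most $12n+10$ and let $M$ be an $A$-bimodule. Every linear map $f\colon A\to M$ satisfying a nontrivial identity of degree $n$ is the sum of a generalized derivation, a central map and a trace.

Conversely, there is a nontrivial identity of degree $10$ satisfied by all such sums, for every algebra and every bimodule.
\end{theorem}

We deduce it from a statement valid for every algebra. It applies for instance to $M=\widetilde A$, when $A$ is prime and $J_d\ne0$.

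\begin{theorem}\label{thm.general}
Let $A$ be any algebra, $M$ an injective $J_d$-torsion free bimodule, and $f\colon A\to M$ a linear map satisfying a nontrivial identity of degree $n$. There are $m,m'\in M$ and an ideal $H$, generated by the values of a nonzero multilinear polynomial of degree at most $2n$, such that
\[ f(v)-mv-vm'\in Z(M)\qquad\text{for every } v\in[A,H^3]. \]
If $f\circ q\in\cD$ for some nonzero multilinear polynomial $q$ of degree between $1$ and $n$, then we can achieve $f(v)=mv+vm'$ on $[A,H^3]$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Apply Lemma~\ref{lem.peeling} to $P_f=\sum u\,(f\circ q_{u,w})\,w=0$. In both alternatives we find a nonzero multilinear polynomial $q=q_{u,w}$, of degree $r$ with $1\le r\le n$, such that
\[ f\circ q\in\cD+\cZ. \]
For the last assertion of the theorem we use the given $q$ instead; all the central terms in the decompositions of $f$ below are then zero.

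\smallskip
\emph{Step 2.} We use a classical argument of Herstein \cite{Her69}. Let $\cL\subseteq\cF$ be the span of the elements $q(p_1,\ldots,p_r)$, with $p_i$ nonempty words. Let $h$ be the commutator of two copies of $q$ in disjoint letters; it is a nonzero multilinear polynomial of degree $2r$. We claim that
\begin{equation}\label{equ.herstein}
[\cF,\cF h\cF]\subseteq\cL .
\end{equation}
The Leibniz rule gives $[\cL,\cF]\subseteq\cL$. So $\cL'=\{a\mid[a,\cF]\subseteq\cL\}$ contains $\cL$ and $[\cL',\cF]$. It is a subalgebra, because
\begin{equation}\label{equ.cyclic}
[ab,x]=[a,bx]+[b,xa].
\end{equation}
For $a,b\in\cL'$ and $x,y\in\cF$ we have $[a,b]x=[a,bx]-b[a,x]\in\cL'$, and then $y[a,b]x=[y,[a,b]x]+[a,b]xy\in\cL'$. This proves \eqref{equ.herstein}.

Let $x,y,z$ be letters not occurring in $h$. Taking multilinear components, $[x,yhz]$ is a linear combination of elements $q(p_1,\ldots,p_r)$ with $p_1\cdots p_r$ full. The space $\cD+\cZ$ is preserved when nonempty words are substituted for letters, and therefore
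\begin{equation}\label{equ.step2}
f([x,yhz])\in\cD+\cZ .
\end{equation}

\smallskip
\emph{Step 3.} Let $h_1,h_2,h_3$ be copies of $h$ in disjoint sets of letters $S_1,S_2,S_3$, and consider
\[ G=f([x,\;y\,h_1\,y'\,h_2\,y''\,h_3\,z]). \]
It has at most $6n+5=d/2$ variables. For each $k$ we apply \eqref{equ.step2} with $h=h_k$, treating the factors on the two sides of $h_k$ as single variables. Keeping track of first and last letters, we get $G\in\cD(U_k,V_k)+\cZ$ with
\[ \begin{array}{lll}
U_1=\{x,y,y'\}\cup S_1,& U_2=\{x,y,y''\}\cup S_2,& U_3=\{x,y,z\}\cup S_3,\\[2pt]
V_1=\{x,y,z\}\cup S_1,& V_2=\{x,y',z\}\cup S_2,& V_3=\{x,y'',z\}\cup S_3 .
\end{array} \]
By Lemma~\ref{lem.three}, $G\in\cD(\{x,y\},\{x,z\})+\cZ$. We can now give fixed values to all the other letters. If $H$ is the ideal generated by the values of $h$, then for every $a\in H^3$ the trilinear map $G_a(x,y,z)=f([x,yaz])$ has a decomposition
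\begin{equation}\label{equ.Ga}
G_a=xF_a(y,z)+y\Theta_a(z,x)+E_a(y,z)x+E'_a(x,y)z+\lambda_a,\qquad \lambda_a\in\cZ.
\end{equation}
Moreover $G_a$ is linear in $a$ and, for $b\in A$,
\begin{gather}
G_{ba}(x,y,z)=G_a(x,yb,z),\qquad G_{ab}(x,y,z)=G_a(x,y,bz),\label{equ.bimod}\\
G_a(x_1x_2,y,z)=G_a(x_1,x_2y,z)+G_a(x_2,y,zx_1),\label{equ.cocycle}
\end{gather}
the last equality coming from \eqref{equ.cyclic}.

\smallskip
\emph{Step 4.} We remove $\Theta_a$. Write $\equiv$ for equality modulo $\cD(\emptyset,\{z,x\})$. By Lemma~\ref{lem.FI}(3) the class of $\Theta_a$ is well defined and linear in $a$, and \eqref{equ.bimod} gives
\begin{equation}\label{equ.theta}
\Theta_{ba}\equiv b\,\Theta_a,\qquad \Theta_{ab}(z,x)\equiv\Theta_a(bz,x).
\end{equation}
Comparing the left coefficients of $y$ in \eqref{equ.cocycle} we get
\begin{equation}\label{equ.shift}
\Theta_a(z,x_1x_2)-\Theta_a(zx_1,x_2)=\alpha(x_1,x_2)z+\beta(z,x_2)x_1+\gamma(z,x_1)x_2
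\end{equation}
for some bilinear maps $\alpha,\beta,\gamma$. The difference $\Theta_a(z,x_1x_2x_3)-\Theta_a(zx_1x_2,x_3)$ can be computed from \eqref{equ.shift} by moving $x_1x_2$ at once, or by moving first $x_1$ and then $x_2$. The right coefficients of $z$ must agree, so $\alpha(x_1x_2,x_3)=\alpha(x_1,x_2x_3)$. Hence $\alpha(x_1,x_2)=\alpha(1,x_1x_2)$, and setting $z=1$ in \eqref{equ.shift} we obtain
\[ \Theta_a(z,x)\equiv g_a(zx) \]
for some $g_a\in\Hom_\K(A,M)$.

Suppose that $g(zx)\equiv0$. Then $g(z_1z_2x)$ lies in both $\cD(\emptyset,\{z_1,x\})$ and $\cD(\emptyset,\{z_2,x\})$, so it lies in $\cD(\emptyset,\{x\})$ by Lemma~\ref{lem.FI}(2). Setting $z_1=z_2=1$ we get $g=L_e$ for some $e\in M$. Thus $g_a$ is well defined in $\Hom_\K(A,M)/M$, where $M$ is embedded by $e\mapsto L_e$.

This embedding is a morphism of bimodules for the structure $(bgb')(x)=b\,g(b'x)$. By \eqref{equ.theta}, $a\mapsto g_a$ is a morphism of bimodules from $H^3$ to the quotient. Since $M$ is injective it is a direct summand, so we may choose the $g_a$ in such a way that $a\mapsto g_a$ is a morphism $H^3\to\Hom_\K(A,M)$. Then $g_a(x)=g_{ax}(1)$, and $a\mapsto g_a(1)$ is left linear. By injectivity there is $m'\in M$ such that
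\[ \Theta_a(z,x)\equiv-azxm'\qquad\text{for all } a\in H^3. \]
The right side is the left coefficient of $y$ in $[x,yaz]m'$. After subtracting $v\mapsto vm'$ from $f$, we may therefore take $\Theta_a=0$ in \eqref{equ.Ga}.

\smallskip
\emph{Step 5.} The left coefficients of $x_2$ in \eqref{equ.cocycle} now give $F_a(y,zx_1)\in\cD(\emptyset,\{z,x_1\})+\cZ$. Cutting $z_1z_2z_3$ in two ways as above, we get $F_a(y,z_1z_2z_3)\in\cD(\emptyset,\{z_3\})+\cZ$. Hence $F_a(y,z)=p(y)z+\lambda(y,z)$ with $\lambda$ central, and $xF_a\in\cD(\emptyset,\{x,z\})$. So we may also take $F_a=0$:
\[ G_a=E_a(y,z)x+E'_a(x,y)z+\lambda_a . \]
These coefficients are unique. By \eqref{equ.bimod} we have $E_a(y,z)=e(yaz)$, where $e\colon H^3\to M$ is the linear map $e(a)=E_a(1,1)$. The right coefficients of $x_2$ and of $x_1$ in \eqref{equ.cocycle} give
\[ e(yaz)x_1=e(yazx_1),\qquad 0=e(x_2yaz)+E'_a(x_2,y)z . \]
By the first equality $e$ is right linear, so $e(a)=-ma$ for some $m\in M$. By the second, $E'_a(x,y)z=mxyaz$. Therefore $G_a=m[x,yaz]+\lambda_a$, as required.
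\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rigidity}]
By Lemma~\ref{lem.J} and Corollary~\ref{cor.torsion} we have $J_d=H=A$. Theorem~\ref{thm.general} gives $m,m'\in\widetilde M$ and a central map $\zeta\colon[A,A]\to\widetilde M$ such that $f(v)=mv+vm'+\zeta(v)$ on $[A,A]$. In the quotient $\widetilde M/M$ we have
\[ \bar m[x,y]+[x,y]\bar m'+\bar\zeta([x,y])=0. \]
Apply Lemma~\ref{lem.peeling} in the injective hull of this quotient. It shows that $\bar m=-\bar m'$ is central and that $\bar\zeta=0$. Thus $\zeta$ and the generalized derivation $f_0(x)=mx+xm'$ take values in $M$. Extend $\zeta$ to a linear map $A\to Z(M)$; then $f-f_0-\zeta$ is a trace.

For the converse, the operator polynomials of degree $n$ having $v\ne1$ in every term form a space of dimension $n!\,n(n+1)/2$. Consider the four linear maps sending $u\otimes v\otimes w$ to
\[ u\otimes vw,\qquad uv\otimes w,\qquad uw\otimes v,\qquad u\otimes\bar v\otimes w, \]
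where $\bar v$ is the class of $v$ modulo $[\cF,\cF]$. An element of their common kernel is satisfied by the maps $x\mapsto mx+xm'$, by central maps and by traces. The first three maps have rank at most $n!\,n$, and the fourth has rank at most $n!\sum_{k=1}^n(n-k+1)/k$. For $n=10$ the total is less than $53\cdot10!$, while the space has dimension $55\cdot 10!$.
\end{proof}

The trace term can often be eliminated by the following lemma.

\begin{lemma}\label{lem.trace}
Let $M$ be injective and torsion free for $J_d$ and for an ideal $I$. Let $\tau\colon A\to M$ be a linear map vanishing on $[A,I]$, and let $q\notin[\cF,\cF]$ be multilinear of degree between $1$ and $n$. If $\tau\circ q\in\cD+\cZ$ (resp.\ $\tau\circ q\in\cD$), then $\tau$ is central (resp.\ zero) on an ideal $I'$ for which $M$ is torsion free. If $I=J_d=A$, then $I'=A$.
\end{lemma}

\begin{proof}
Rotating each word of $q$ so that it begins with $x_1$, we obtain $x_1q'$, where $q'\ne0$ is multilinear in the other letters. We have $\tau\circ q=\tau(x_1q')$ whenever $x_1\in I$. Take three copies $q'_k$ of $q'$ in disjoint sets of letters $S_k$, fix $a\in I$, and consider
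\[ G=\tau(y_1\,a\,y_0\,q_1'\,y_2\,q_2'\,y_3\,q_3'). \]
For each $k$ rotate the product so that $q'_k$ comes last, and regard the rest as $x_1$. We get $G\in\cD(U_k,V_k)+\cZ$, where $U_k\setminus S_k$ is $\{y_2\},\{y_3\},\{y_1\}$ and $V_k\setminus S_k$ is $\{y_0\},\{y_2\},\{y_3\}$ for $k=1,2,3$, and both $U_k$ and $V_k$ contain $S_k$. The $U_k$ are pairwise disjoint, and so are the $V_k$. By Lemma~\ref{lem.three}, $G$ is central, and it is zero in the second case.

Modulo $[A,I]$, the arguments of $\tau$ in $G$ span $I'=IH'^3$, where $H'$ is the ideal generated by the values of $q'$. We conclude by Corollary~\ref{cor.torsion}.
\end{proof}

\bigskip
\section{The classification of identities}\label{sec.list}

In Rota's problem the unit plays no role, so in this section we assume that $f(1)$ does not occur in $P$. For $uw$ and $s$ full words put
\[ \alpha_{u,w}=\sum_{vw'=w}c_{u,v,w'},\qquad \beta_{u,w}=\sum_{u'v=u}c_{u',v,w},\qquad \sigma_s=\sum_{uvw=s}c_{u,v,w}, \]
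and let $\Gamma\subseteq\K^2$ be the span of the pairs $(\alpha_{u,w},\beta_{u,w})$. For a word $s$ which is not full put $q_s=\sum_{uw=s}q_{u,w}$. We denote by $\cC$ the space of central linear maps $A\to M$ and by $\cT$ the space of traces.

\begin{theorem}\label{thm.list}
Let $P$ be a nontrivial operator polynomial of degree $n$ in which $f(1)$ does not occur. If $A$ has no representation of dimension at most $12n+10$, then for every bimodule $M$ the space of maps satisfying $P$ is $\cX+\cY$, where $\cX$ consists of:
\begin{enumerate}
\item all generalized derivations, if $\Gamma=0$;
\item the maps $\delta+L_z$, with $\delta$ a derivation and $z\in Z(M)$, if $\Gamma=\K(1,1)$ and every $\sigma_s$ is zero;
\item the derivations, if $\Gamma=\K(1,1)$ and some $\sigma_s$ is nonzero;
\item the maps $x\mapsto\beta bx-\alpha xb$, with $b\in M$, if $\Gamma=\K(\alpha,\beta)$ and $\alpha\ne\beta$;
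\item the maps $L_z$, with $z\in Z(M)$, if $\Gamma=\K^2$ and every $\sigma_s$ is zero;
\item the zero map, if $\Gamma=\K^2$ and some $\sigma_s$ is nonzero.
\end{enumerate}
The space $\cY$ is given by the following table:
\[ \begin{array}{l|c|c}
 & \text{all } q_{u,w}\in[\cF,\cF] & \text{some } q_{u,w}\notin[\cF,\cF]\\ \hline
\text{all } q_s=0 & \cC+\cT & \cC\\
\text{all } q_s\in[\cF,\cF], \text{ not all zero} & \cT & \cC\cap\cT\\
\text{some } q_s\notin[\cF,\cF] & \text{impossible} & 0
\end{array} \]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.rigidity} we need only consider maps $f=f_0+g$, where $f_0(x)=mx+xm'$ with $m,m'\in\widetilde M$, and $g=\zeta+\tau\in\cC+\cT$. Then $P_f=\sum uG_{u,w}w$, with
\[ G_{u,w}=\alpha_{u,w}m+\beta_{u,w}m'\ \text{ if $uw$ is full},\qquad G_{u,w}=g\circ q_{u,w}\ \text{ otherwise}. \]
The second alternative of Lemma~\ref{lem.peeling} cannot occur. Indeed, if $\tau\circ q_{u,w}\in\cD+\cZ$ is not central, then $q_{u,w}\notin[\cF,\cF]$, and Lemma~\ref{lem.trace} says that $\tau$ is central. So $P_f=0$ is equivalent to the first alternative, which splits into two independent conditions:
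\begin{gather}
\alpha m+\beta m'\in Z(\widetilde M)\ \text{ for all }(\alpha,\beta)\in\Gamma,\qquad \sigma_s(m+m')=0\ \text{ for all } s;\label{equ.X}\\
g\circ q_{u,w}\in\cZ\ \text{ for all }u,w,\qquad g\circ q_s=0\ \text{ for all } s.\label{equ.Y}
\end{gather}
Here we have used $\sum_{uw=s}(\alpha_{u,w},\beta_{u,w})=(\sigma_s,\sigma_s)$. This equality also shows that every $\sigma_s$ vanishes in cases (1) and (4).

Since $m+m'=f_0(1)\in M$, condition \eqref{equ.X} gives at once the list for $\cX$, except in case (4). There we replace $(m,m')$ by $(m+z,m'-z)$, with $z$ central, so as to have $\alpha m+\beta m'=0$. This does not change $f_0$, and $b=f_0(1)/(\beta-\alpha)$ satisfies $m=\beta b$, $m'=-\alpha b$.

We turn to \eqref{equ.Y}. If every $q_{u,w}$ lies in $[\cF,\cF]$, the first condition is automatic. Otherwise, by Lemma~\ref{lem.trace}, it means that $g\in\cC$. If $q_s\ne0$ and $g\circ q_s=0$, then $g$ is a trace by \eqref{equ.herstein} and Corollary~\ref{cor.torsion}. If moreover $q_s\notin[\cF,\cF]$, then $g=0$ by Lemma~\ref{lem.trace}. This gives the table.
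\end{proof}

\begin{example}
For Jordan derivations, $f(xy+yx)=f(x)y+xf(y)+f(y)x+yf(x)$, we are in case (3) with $\cY=0$. For Lie derivations we are in case (3) with $\cY=\cC\cap\cT$. For commuting maps, $[f(x),y]+[f(y),x]=0$, we are in case (5) with $\cY=\cC$. These are the forms found, for prime rings, in \cite{Her57,Bre93,BCM}.
\end{example}

\bigskip
\section{Koszul brackets on prime algebras}\label{sec.koszul}

For an ungraded algebra, the non-commutative Koszul brackets are the symmetric multilinear maps determined by Bering's formula \cite{Bering}, \cite[Thm.~4.2]{Manetti}:
\begin{equation}\label{equ.bering}
\Psi^n_f(a,\ldots,a)=\sum_{i+j+k=n}\frac{n!\,B_{i,j}}{i!\,j!\,k!}\,a^if(a^k)a^j,\qquad
\sum_{i,j\ge0}B_{i,j}\frac{x^iy^j}{i!\,j!}=\frac{x-y}{e^x-e^y}.
\end{equation}
The formula makes sense for $f$ with values in a bimodule. In the graded case one polarizes it and inserts the Koszul signs.

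We need two consequences. Letting $y$ tend to $x$ we get
\begin{equation}\label{equ.sumB}
\sum_{i+j=k}\binom{k}{i}B_{i,j}=(-1)^k .
\end{equation}
For $f_0(x)=mx+xm'$, the series $\sum_n\Psi^n_{f_0}(a,\ldots,a)/n!$ equals $B(\ad_a)m+B(-\ad_a)m'$, where $B(x)=x/(e^x-1)=\sum B_nx^n/n!$. For $n\ge2$ the Bernoulli number $B_n$ vanishes exactly when $n$ is odd, and therefore
\begin{equation}\label{equ.psigender}
\Psi^n_{f_0}(a,\ldots,a)=B_n\ad_a^n(m+m'),\qquad n\ge 2.
\end{equation}

A $\mathbb{Z}$-graded algebra $A$ is called prime if $aAb=0$ implies $a=0$ or $b=0$. Its even part is denoted by $A_\ev$.

\begin{theorem}\label{thm.koszul}
Let $A$ be a prime graded algebra such that $A_\ev$ is not commutative, let $f$ be a homogeneous linear endomorphism of $A$, and let $n\ge2$. Then $\Psi^n_f=0$ if and only if $f=\delta+L_b$, where $\delta$ is a graded derivation and, when $n$ is even, $b$ lies in the graded centre of $A$.
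\end{theorem}

\begin{proof}
We first remove the signs. Let $\Lambda$ be the Grassmann algebra on countably many generators and let $R=(\Lambda\otimes A)_\ev$ be the even part of the graded tensor product. Take $\theta=1$ if $f$ is even, and a generator of $\Lambda$ if $f$ is odd. Then $\theta\otimes f$ is an endomorphism of $R$. It satisfies a multilinear identity if and only if $f$ satisfies the same identity with Koszul signs, and we denote it again by $f$. The ``if'' part now follows from \eqref{equ.psigender}. Assume $\Psi^n_f=0$.

\smallskip
\emph{First case: $\chi_d$ has a nonzero value on $A_\ev$.} Since $A$ is prime, the ideal of $R$ generated by this value has zero left and right annihilators. Hence $M=\widetilde R$ is $J_d$-torsion free.

Let $q$ be the symmetrized product of $n$ letters; it does not lie in $[\cF,\cF]$. In the identity $\Psi^n_f=0$ every term other than $f\circ q$ begins or ends with a letter, so $f\circ q\in\cD$. By Theorem~\ref{thm.general} there is $f_0(x)=mx+xm'$ such that $g=f-f_0$ vanishes on $[R,H^3]$. We have $g\circ q\in\cD$, so by Corollary~\ref{cor.torsion} and Lemma~\ref{lem.trace} the map $g$ vanishes on an ideal $I$ for which $M$ is torsion free.

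Put $b=m+m'$. For $X\in I$, formulas \eqref{equ.bering} and \eqref{equ.psigender} give
\[ 0=\Psi^n_f(X,\ldots,X)=\sum_{i+j=n}\binom ni X^i\big((-1)^jB_nb+B_{i,j}\,g(1)\big)X^j . \]
By Corollary~\ref{cor.torsion} the coefficients are central and have sum zero. By \eqref{equ.sumB} this sum is $(-1)^ng(1)$. Hence $g(1)=0$ and $B_nb$ is central, so that $\Psi^n_{f_0}=0$ and $\Psi^n_g=0$. For $x\in R$ and $X\in I$ we then have
\[ 0=\Psi^n_g(x,X,\ldots,X)=\sum_{i+j=n-1}\binom{n-1}{i}B_{i,j}\,X^ig(x)X^j, \]
and the same argument gives $g(x)=0$. Thus $f=f_0$ has the required form.

\smallskip
\emph{Second case: $\chi_d$ vanishes on $A_\ev$.} An algebra graded by a finite group satisfies a polynomial identity as soon as its neutral component does \cite{BC}, so $A$ satisfies one. By the Posner-Rowen theorem \cite{Rowen}, inverting the nonzero central elements embeds $A$ in a simple algebra of finite dimension over its centre.

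Let $Z$ be the even part of the centre of $A$. It is enough to invert the nonzero elements of $Z$, because $(z_0+z_1)(z_0-z_1)\in Z$ for central $z_0$ even and $z_1$ odd. Let $C$ be an algebraic closure of the fraction field of $Z$. Then $\bar A=A\otimes_ZC$ is a finite dimensional central simple superalgebra over $C$ containing $A$. By \cite{Wall} its even part is a product of at most two matrix algebras. This even part is not commutative, so it contains $2\times2$ matrix units $e=e_{11},e_{12},e_{21},e_{22}$.

For $c\in Z$ we have $\Psi^{k+1}_f(c,a_1,\ldots,a_k)=\Psi^k_{[f,L_c]}(a_1,\ldots,a_k)$ by \cite[Prop.~3.5]{Manetti}. An operator with vanishing first bracket is a sum of a left and a right multiplication, hence it is $Z$-linear. So $f$ is a differential operator of the $Z$-module $A$. Differential operators extend uniquely along localizations and separable algebraic extensions \cite[\S\S16--17]{EGA}, and therefore $f$ extends to $\bar A$. The map $\Psi^n_f$ is a differential operator in each variable, so it still vanishes, by uniqueness.

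From now on $R=(\Lambda\otimes\bar A)_\ev$. Every finite subset of $R$ lies in a subalgebra of finite dimension over $C$. For an idempotent $\varepsilon\in R$ and $y\in\varepsilon R\varepsilon$ we have
\begin{equation}\label{equ.corner}
0=(1-\varepsilon)\Psi^n_f(y,\varepsilon,\ldots,\varepsilon)(1-\varepsilon)=(1-\varepsilon)f(y)(1-\varepsilon).
\end{equation}
Call $v\in Re$ unimodular if $\alpha v=e$ for some $\alpha\in eR$, and $\varphi\in eR$ unimodular if $\varphi\beta=e$ for some $\beta\in Re$. We claim that, for unimodular $v,\varphi$ and any $\psi,w\in R$,
\begin{equation}\label{equ.rankone}
\psi v=0,\quad \varphi w=0\quad\Longrightarrow\quad\psi f(v\varphi)w=0 .
\end{equation}
If $\varphi v$ is invertible in $eRe$, this is \eqref{equ.corner} for $\varepsilon=v(\varphi v)^{-1}\varphi$. In general put
\[ \varphi_s=\varphi+s\alpha,\qquad w_s=w-\beta(\varphi_s\beta)^{-1}\varphi_sw,\qquad s\in\K. \]
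For all but finitely many $s$, both $\varphi_sv$ and $\varphi_s\beta$ are invertible in $eRe$ and $\varphi_sw_s=0$, so $\psi f(v\varphi_s)w_s=0$. The left side is a rational function of $s$, regular at $0$, and the claim follows.

Let $e',e''$ be conjugates of $e$, and let $\varepsilon'\in\{e',1-e'\}$, $\varepsilon''\in\{e'',1-e''\}$. If $e'=\gamma e\gamma^{-1}$, then $\varepsilon'Re$ contains a unimodular element $v_0$, namely $\gamma e$ or $\gamma e_{21}$. For every $v\in\varepsilon'Re$ the element $v+sv_0$ is unimodular for almost all $s\in\K$. Hence $\varepsilon'Re$ is spanned over $\K$ by unimodular elements, and similarly so is $eR\varepsilon''$. By \eqref{equ.rankone},
\begin{equation}\label{equ.peirce}
(1-\varepsilon')f(y)(1-\varepsilon'')=0\qquad\text{for } y\in\varepsilon'ReR\,\varepsilon''.
\end{equation}

We finish with an argument of Bre\v{s}ar \cite{Bre07}. Put
\[ T(x,y,z)=f(xyz)-xf(yz)-f(xy)z+xf(y)z. \]
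For $y\in\varepsilon'ReR\,\varepsilon''$, the element $T(e',y,e'')$ equals the left side of \eqref{equ.peirce} up to sign. So $T(e',y,e'')=0$ for all $y\in ReR$. We have $T(xx',y,z)=T(x,x'y,z)+xT(x',y,z)$, and a similar formula in the last variable. Therefore $T(x,y,z)=0$ when $y\in ReR$ and $x,z$ lie in the ring generated by the conjugates of $e$.

Among these conjugates are $e+ex(1-e)$ and $e+(1-e)xe$. Since $e=e_{12}e_{21}$, the ring they generate contains $ReR$. As $\bar Ae\bar A=\bar A$, every homogeneous element of $\bar A$ lies in $ReR$ after multiplication by one or two arbitrarily chosen generators of $\Lambda$. Thus the graded version of $T$ vanishes on $\bar A$. Setting $y=1$ we get the graded form of \eqref{equ.gender}, that is, $f=\delta+L_b$ with $b=f(1)$.

Finally, let $n$ be even. By \eqref{equ.psigender} we have $\ad_{e'}^n(b)=0$ in $R$, and $\ad_{e'}^3=\ad_{e'}$ gives $[e',b]=0$. So $b$ commutes with $ReR$, and hence it lies in the graded centre.
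\end{proof}

\begin{corollary}
Let $A$ be as in Theorem~\ref{thm.koszul} and let $\Delta$ be a square zero operator of degree $1$ with $\Delta(1)=0$. If one bracket $\Psi^n_\Delta$ with $n\ge2$ vanishes, then $(A,\Delta)$ is a differential graded algebra and all the brackets $\Psi^k_\Delta$ with $k\ge2$ vanish.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm.koszul} we have $b=\Delta(1)=0$; now use \eqref{equ.psigender}.
\end{proof}

This applies to tensor algebras on at least two generators, and to $\End^*(V)$ whenever the even or the odd part of $V$ has dimension at least $2$. By \cite[Lemma~3.1]{Manetti}, the reduced bracket $\Phi^n_f$ vanishes if and only if $f(1)=0$ and $\Psi^n_f=0$. So on all these algebras, for each $n\geq 2$, the equation $\Phi^n_f=0$ characterizes derivations.

\bigskip
\section{Additional remarks}

\subsection*{Squares of derivations}
Let $A$ be the Weyl algebra generated by $p,q$ with $[p,q]=1$, and let $\partial=\ad_p$. Then $\partial^2$ satisfies no nontrivial identity of any degree. Indeed $A=[A,A]$ and $Z(A)=\K$, so otherwise Theorem~\ref{thm.rigidity} would give $\partial^2=f_0+\zeta$, with $f_0$ a generalized derivation and $\zeta$ scalar valued. The left side of \eqref{equ.gender} at $x=y=q^3$ would then give
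\[ 18q^4=\zeta(q^6)-2\zeta(q^3)q^3+\zeta(1)q^6, \]
which is absurd. Thus a theory of differential operators that contains the derivations and is closed under composition cannot be defined by identities \eqref{equ.intro}. The existing theories do proceed differently: Lunts and Rosenberg \cite{LR} pass to the generated bimodule at each step, while Ginzburg and Schedler \cite{GS} enlarge the space on which the operators act.

\subsection*{The role of the hypotheses}
Small representations must be excluded in Theorem~\ref{thm.rigidity}. On the $N\times N$ matrices over $\K[s]$, the entrywise second derivative satisfies the nontrivial identity $[[[f,L_c],L_{c'}],L_{c''}]=0$, where $c,c',c''$ are copies of a multilinear central polynomial. The ideal $H$ cannot be omitted from Theorem~\ref{thm.general}: on a free algebra, every map vanishing on the commutator ideal satisfies $f([x,y]z)=0$.

In Theorem~\ref{thm.koszul} it is not enough that $A$ fails to be graded commutative. The tensor algebra on one odd generator $\xi$ has the same symmetrized products as the graded commutative algebra $\K[\eta]\otimes\K[\xi]/(\xi^2)$, where $\eta$ corresponds to $\xi^2$. By \cite[Thm.~2.2]{Manetti} it has the same Koszul brackets, and hence operators of every order.

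\subsection*{What is not covered}
We have not tried to optimize the bound $12n+10$, and we do not claim that every pair $(\cX,\cY)$ of Theorem~\ref{thm.list} occurs. Identities that are not linear in the operator, such as the Rota-Baxter identity, are outside the scope of this paper.

\end{document}
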